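\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sat}{\operatorname{sat}}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathfrak U}
\newcommand{\claim}[1]{\medskip\noindent\emph{Claim #1}\ }
\newcommand{\bcpf}{\medskip\noindent\emph{Proof of Claim.} }
\newcommand{\ecpf}{\hfill$\diamond$\medskip}

\title{On the Possible Saturation Functions of Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a family $\F$ of forbidden $0$-$1$ matrices, let $\sat(n,\F)$ be the
least number of columns in a maximal $\F$-free simple matrix with $n$ rows.
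Dudek, Pikhurko and Thomason proved a polynomial upper bound on this
function and asked for a criterion for it to be bounded. We show that for
finite families there is no algorithmic criterion: boundedness is
undecidable, even when the number of forbidden matrices and their numbers of
rows are fixed. We also determine which efficiently computable functions
occur. Such a function is equal to $\sat(n,\F)$, for some finite non-empty
$\F$ and all large $n$, if and only if it is eventually constant or
eventually lies between two positive powers of $n$.
\end{abstract}

\section{Introduction}

We start with notation. All matrices have entries $0$ and $1$, and $e(M)$
denotes the number of columns of $M$. A matrix is \emph{simple} if its
columns are distinct. We often regard a column as the set of rows in which
it has a $1$. We write $[M_1,M_2]$ for the concatenation of two matrices,
$t\alpha$ for $t$ copies of a column $\alpha$, and $K_k$ for the
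$k\times2^k$-matrix of all $k$-columns. We put
$\binom m{\le l}=\sum_{i=0}^l\binom mi$.

A matrix $F$ is a \emph{submatrix} of $M$ if it can be obtained from $M$ by
deleting and permuting rows and columns. Given a family $\F$ of matrices,
not necessarily simple, $M$ is \emph{$\F$-admissible} if it has no
submatrix in $\F$. A simple $\F$-admissible matrix is
\emph{$\F$-saturated} if appending any new column destroys admissibility.
The least size $e(M)$ of an $\F$-saturated matrix with $n$ rows is
$\sat(n,\F)$.

The largest size of such a matrix has been studied extensively;
see~\cite{AS}. The basic result, due to Sauer~\cite{Sa}, Perles and
Shelah~\cite{Sh}, and Vapnik and Chervonenkis~\cite{VC}, says that a
$K_{d+1}$-free matrix with $n$ rows has at most
\begin{equation}\label{eq:sauer}
 \binom n{\le d}\le (n+1)^d
\end{equation}
distinct columns.

The function $\sat(n,\F)$ was introduced by Dudek, Pikhurko and
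Thomason~\cite{DPT}. They proved that $\sat(n,\F)=O(n^{k-1})$ for every
non-empty family of $k$-row matrices. For a matrix $F$ with distinct rows
they showed that $\sat(n,F)$ is eventually constant or is always at least
$n+1$. Their examples, such as $\sat(n,K_2)=n+1$ and $\sat(n,K_3)=10$ for
$n\ge4$, suggested no pattern, and they asked for a criterion for
boundedness. Frankl, Kiselev, Kupavskii and Patk\'os~\cite{FKKP} later
proved that $\sat(n,K_k)$ is bounded for every $k\ge3$.

Related saturation problems show a good deal of regularity. For an ordered
$0$-$1$ pattern the saturation function is bounded or linear (Fulek and
Keszegh~\cite{FK}). Induced poset saturation is the case of our problem in
which $\F$ lists the minimal representations of a poset by sets. There the
function is bounded or $\Omega(\sqrt n)$ \cite{KLMPP,FPST}, and is at most
polynomial~\cite{BGIJ}. In the other direction, Pikhurko~\cite{P} found a
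finite family of graphs for which the saturation number divided by $n$ has
no limit.

Here we ask which functions can be $\sat(n,\F)$. Apart from the upper bound
above, there is one easy restriction.

\begin{theorem}\label{th:gap}
Let $\F$ be a non-empty family of matrices with at most $k$ rows. Then
either $\sat(n,\F)$ is eventually constant, or there is $c$ such that
$n^{1/c}\le\sat(n,\F)\le n^c$ for all large $n$.
\end{theorem}

Our main result is that everything else can happen. There are only
countably many finite families, so some hypothesis of effectiveness is
needed. Call $f:\mathbb N\to\mathbb N$ \emph{efficient} if $f(n)$ can be
computed from the binary expansion of $n$ in time $n^{o(1)}$. Every
polynomial-time computable function is efficient.

\begin{theorem}\label{th:main}
For every integer $c\ge1$ there are a finite family $\F_0$, a matrix $\Phi$
and two columns $\alpha,\beta$ such that the families
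$$
 \F_t=\F_0\cup\big\{\,[\Phi,(t+1)\alpha],\ [\Phi,t\alpha,\beta]\,\big\},
 \qquad t\ge2,
$$
have the following properties.
\begin{enumerate}
\item[\rm(a)] If $f$ is efficient and $n^{1/c}\le f(n)\le n^c$ for all
large $n$, then there is $t$ such that
$$\sat(n,\F_t)=f(n)\qquad\text{for all large }n.$$
\item[\rm(b)] From any Turing machine one can compute a $t$ such that
$\sat(n,\F_t)$ is bounded if and only if the machine halts on the empty
input.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:char}
An efficient function $f$ equals $\sat(n,\F)$ for some finite non-empty
family $\F$ and all large $n$ if and only if $f$ is eventually constant or
there is $c$ with $n^{1/c}\le f(n)\le n^c$ for all large $n$.
\end{corollary}

\begin{corollary}\label{cor:und}
There are constants $k$ and $l$ such that no algorithm decides, given a
family $\F$ of at most $l$ matrices with at most $k$ rows each, whether
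$\sat(n,\F)$ is bounded.
\end{corollary}

For example, $\sat(n,\F)$ can be asymptotic to $n^{1/10}$, to $n\log n$ or
to $n^{\sqrt2}$. It can equal $\lceil\sqrt n\,\rceil$ at all large primes
and $n^{100}$ at all large composite numbers. Note that
Corollary~\ref{cor:und} concerns families. The question of~\cite{DPT} was
phrased for a single forbidden matrix, and we do not settle that case.

Encoding computations in finite structures goes back to
Trakhtenbrot~\cite{T} and Fagin~\cite{Fa}, and we use the standard tableau
of a Turing machine. For an undecidability theorem elsewhere in extremal
combinatorics, see Hatami and Norine~\cite{HN}. The difficulty in our
setting is that forbidden submatrices cannot demand that anything be
present, while a lower bound on $\sat(n,\F)$ must cover every saturated
matrix, including those that encode nothing. We arrange that any missing
part of the intended structure permits a very large set of extra columns,
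which saturation then forces into the matrix.

The plan of the paper is as follows. In \S\ref{s:gen} we prove
Theorem~\ref{th:gap}. In \S\ref{s:marked} we show that forbidden submatrices
can simulate labels on rows and types on columns. In \S\ref{s:comp} we use
labels and types to force a computation, and in \S\ref{s:main} we deduce
the main results.

\section{General Results}\label{s:gen}

The duplication of rows used below comes from the proof of Theorem~2.1
in~\cite{DPT}.

\begin{proof}[Proof of Theorem~\ref{th:gap}]
We may assume $k\ge2$. Suppose first that some $\F$-saturated matrix $M$
has $k$ equal rows, and let $M'$ be obtained by adding one more copy of
this row. Any $k$ rows of $M'$ form a submatrix of $M$, so $M'$ is
admissible. Let $C$ be a column not in $M'$. We can delete one of the
$k+1\ge3$ equal rows so that $C$ becomes a column not in $M$. Indeed, if $C$
is constant on these rows then any of them will do, and otherwise we keep
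two on which $C$ differs. Hence $M'$ is saturated. Repeating this gives
$\sat(n,\F)\le e(M)$ for all $n\ge n_0$, where $n_0$ is the number of rows
of $M$.

In particular $v=\liminf\sat(n,\F)$ is finite. Choose $n>k2^v$ with
$\sat(n,\F)=v$. A minimum saturated matrix with $n$ rows has $k$ equal
rows, so the function is at most $v$ from then on. Thus it is eventually
constant.

Now suppose that no saturated matrix has $k$ equal rows. Fix $F\in\F$, with
$l$ columns, and let $M$ be saturated with $n$ rows. There are no $l+k$
columns of $M$ on which all $2^{l+k}$ possible rows occur, for otherwise
every row of length $l$ would occur at least $k$ times on $l$ of them,
giving a copy of $F$. Applying~\eqref{eq:sauer} to the transpose of $M$, we
get $n\le k(e(M)+1)^{l+k}$. This is the lower bound.

For the upper bound, replace each member of $\F$ by all $k$-row matrices
that contain it and apply~\cite[Theorem~2.2]{DPT}.
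\end{proof}

\begin{remark}\label{rm:simple}
Suppose that the members of $\F$ have at most $k$ rows and at most $l$
columns. Let $\F'$ consist of the simple matrices with $k+l$ rows and at
most $l$ columns that contain a member of $\F$. Any $l$ distinct columns
are distinguished by fewer than $l$ rows, so $\sat(n,\F')=\sat(n,\F)$ for
$n\ge k+l$. Hence Corollary~\ref{cor:char}, and the undecidability of
boundedness for finite families, also hold for families of simple matrices
with a common number of rows, that is, for forbidden traces of set systems.
\end{remark}

\section{Forbidding Marked Matrices}\label{s:marked}

In a \emph{marked matrix}, every row has a \emph{label} from a fixed finite
set, which we regard as a subset of $\{0,1\}^r$, and every column has a
\emph{type} from $[p]$. Submatrices must respect labels and types. A marked
matrix is \emph{simple} if its columns of each type are distinct. Given a
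finite set $\Sigma$ of forbidden marked matrices, admissibility and
saturation are defined as before. Here the labels stay fixed, and a new
column may be of any type.

Our aim is to encode marked matrices by ordinary ones. Let $q$ be a large
integer. Let $\Phi$ be the $q$-row matrix whose columns are the subsets of
$[q]$ of size at least $q/2$, except for
$$
 [q]\setminus\{1\}\quad\text{and}\quad [q]\setminus\{i,i+1\},\ \ i\in[q-1].
$$
The only permutation of $[q]$ that preserves $\Phi$ is the identity, since
it must preserve the path $1,2,\dots,q$ and fix $1$. Choose $r$ distinct
columns $A_1,\dots,A_r$ of $\Phi$.

Let $z=(z_1,\dots,z_q)$ be a sequence of distinct rows of an ordinary
matrix $M$. The \emph{trace} of a column $C$ is $\{i:z_i\in C\}$. Call $z$
a \emph{frame} if every column of $\Phi$ occurs as a trace. A frame is
\emph{good} if the following hold.
\begin{enumerate}
\item[(i)] Each column $A$ of $\Phi$ is the trace of exactly one column of
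$M$. This column is zero outside $z$ unless $A\in\{A_1,\dots,A_r\}$.
\item[(ii)] Every other column has trace $\{j\}$ for some $j\in[p]$.
\item[(iii)] The following array $M^z$ is a $\Sigma$-admissible marked
matrix. Its rows are those outside $z$, labelled by their entries in the
columns with traces $A_1,\dots,A_r$. Its columns of type $j$ are those with
trace $\{j\}$.
\end{enumerate}
If a frame is not good, this is visible in a submatrix of bounded size, and
the frame remains bad in every larger matrix. So there is a finite family
$\F(\Sigma)$ such that $M$ is $\F(\Sigma)$-admissible exactly when all its
frames are good.

\begin{lemma}\label{lm:frame}
Suppose that in every simple $\Sigma$-admissible marked matrix the columns
of each type form a $K_{d+1}$-free matrix. Let $q$ be large in terms of
$r,p,d$, and let $\Sigma'\supseteq\Sigma$ be finite.
\begin{enumerate}
\item[\rm(a)] A simple matrix $M$ with a frame $z$ is
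$\F(\Sigma')$-saturated if and only if $z$ is good and $M^z$ is
$\Sigma'$-saturated. In this case $e(M)=e(\Phi)+e(M^z)$. Every
$\Sigma'$-saturated marked matrix arises in this way.
\item[\rm(b)] An $\F(\Sigma')$-saturated matrix without a frame contains all
columns with fewer than $q/2$ ones.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that a simple matrix with a good frame $z$ has no other
frame. Let $z'$ be a frame, and suppose that some row $z'_i$ lies outside
$z$. A column containing $z'_i$ is one of the $r$ label columns or has a
type. Columns of the same type agree on $z$, so by~\eqref{eq:sauer} the
columns containing $z'_i$ have at most $r+p(q+1)^d$ different traces on
$z'$. But at least $2^{q-2}-q$ columns of $\Phi$ contain $i$, which is a
contradiction for large $q$. Hence $z'$ is a reordering of $z$. The traces
on $z$ of size at least $q/2$ are exactly the columns of $\Phi$, so this
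reordering preserves $\Phi$. Thus $z'=z$.

It follows that a simple matrix with a frame $z$ is admissible if and only
if $z$ is good. In particular, a new column can be added to such an
admissible $M$ exactly when it has trace $\{j\}$ for some $j\in[p]$ and can
be added to $M^z$ with type $j$. Any marked matrix can be extended by $q$
rows and $e(\Phi)$ columns as prescribed in (i)--(iii). This proves~(a).

For (b), a column with fewer than $q/2$ ones never has its trace in $\Phi$.
Adding it to a matrix without a frame creates no frame, and so preserves
admissibility.
\end{proof}

We shall describe $\Sigma$ in words. Call a relation between rows and
columns \emph{existential} if it asserts the existence of boundedly many
further rows and columns such that the labels, types, entries and
equalities among all those involved satisfy a fixed condition. Existential
relations are closed under `and', `or' and `there exists'. A \emph{rule}
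states that some existential relation never holds. Every rule amounts to
forbidding finitely many marked matrices.

\section{Forbidding Incorrect Computations}\label{s:comp}

Fix $c\ge1$ and put
$$
 b=c(c+1)+2,\qquad a=2b+1,\qquad w=a(c+1).
$$

\subsection{The Machine}

Suppose that $m\ge2$, $m^{a-1}<N\le m^a$ and $I\subseteq\{0,\dots,m-1\}$.
We write numbers below $m^a$ with $a$ digits in base $m$, the most
significant first. Let $W(m,N,I)$ be the word with positions $0,\dots,m-1$
whose letter in position $i$ records whether $i\in I$ and, for each
$j\in[a]$, whether the $j$th digit of $N-1$ equals $i$.

Fix a standard numbering $1,2,\dots$ of all programs. Let $\U$ be a
deterministic Turing machine with one tape, infinite to the right, whose
head starts in position $0$. Each tape letter includes $w$ \emph{output
bits}. On input $W(m,N,I)$ the machine computes $m$, $N$ and
$\nu=\lceil|I|/2\rceil$ in binary, and then runs program number $\nu$ on
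$(\nu,m,N)$.
\begin{itemize}
\item If the program answers `accept', then $\U$ halts in an accepting
state. It accepts in no other case.
\item If the program returns integers $o_1,\dots,o_w\in[0,m]$, then $\U$
sets the $l$th output bit in exactly $o_l$ of the first $m$ positions, for
every $l\in[w]$, and halts.
\end{itemize}
After halting, the configuration stays fixed. Conversions between unary and
binary notation take $O(m^3)$ steps, and simulation has polynomial
overhead. Since $b\ge4$, we have the following.
\begin{equation}\label{eq:time}
\parbox{0.82\textwidth}{If $\nu$ is fixed and program $\nu$ stops in time
$m^{o(1)}$, then $\U$ halts within $m^b-1$ steps for all large $m$.}
\end{equation}

The \emph{symbol} of a tape position consists of its letter, together with
the state of $\U$ if the head is there. It is determined by the symbols of
the same position and its neighbours one step earlier. During the first
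$m^b-1$ steps the head stays in positions below $m^b$.

\subsection{The Rules}

Every row is labelled \emph{core}, \emph{bulk} or \emph{spare}. A core row
may also carry any of the flags \emph{first}, \emph{last}, \emph{input} and
\emph{$l$-output} for $l\in[w]$. A bulk row carries a symbol of $\U$ and
possibly the flag \emph{top}. The column types are
$$
 S,\quad X_1,\dots,X_a,\quad B,\quad G_1,\dots,G_w,\quad P,\ Q,\ T,\ U.
$$
Their intended roles are as follows. The $S$-columns arrange the $m$ core
rows in a path, and the $X_j$-columns number the bulk rows in base $m$. The
$T$-columns specify the program, and the $G_l$-columns bring the total
number of columns to the desired value. The types $B,P,Q,U$ make all
unintended saturated matrices large.

We need some existential relations. A pair $(u,v)$ of core rows is a
\emph{link} if some $S$-column contains both rows, for every $j\in[a]$ some
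$X_j$-column contains $u$ but not $v$, and each input row among $u,v$ lies
in a $T$-column.

A non-spare row $x$ \emph{has $j$-digit} $u$, where $u$ is a core row, if
both of the following hold:
\begin{itemize}
\item $u$ is first, or there are a link $(u',u)$ and an $X_j$-column
containing $u'$ but neither $u$ nor $x$;
\item $u$ is last, or there are a link $(u,u')$ and an $X_j$-column
containing $u$ and $x$ but not $u'$.
\end{itemize}

An \emph{origin} is a bulk row that has a first row as a $j$-digit for every
$j$. A bulk row $y$ \emph{follows} a bulk row $x$ if, for some $j$, they have
a common $i$-digit for every $i<j$, they have $j$-digits $u$ and $v$
respectively with $(u,v)$ a link, and for every $i>j$ the row $x$ has a last
row and $y$ has a first row as an $i$-digit.

A \emph{cell} is a bulk row that has a first row as a $1$-digit. We read its
digits $2,\dots,b+1$ as its \emph{time} and its last $b$ digits as its
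\emph{position}. As in the definition of `follows', we can say existentially
that two times are equal or consecutive, or that a time is the smallest or
the largest possible. The same goes for positions. A cell \emph{stands at}
a core row $u$ if its $a$-digit is $u$ and its other position digits are
first. It stands \emph{beyond the input} if one of those other digits is a
core row which is not first.

Let $\Sigma_0$ consist of the following rules.
\begin{enumerate}
\item[R1.] At most one row is first, at most one is last, and at most one is
top.

\item[R2.] For each $j$, the $X_j$-columns contain no spare row, and any two
of them are nested.

\item[R3.] An $S$-column has at most two rows, all of them core. If it
contains $u$ and $v$, then there is no core row $x$ such that one
$X_1$-column contains $u$ but not $x$ and another contains $x$ but not $v$.

\item[R4.] A $B$-column has at most $c+1$ rows, all core. A $G_l$-column has
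at most $l$ rows, all $l$-output. A $T$-column has at most one row, which is
an input row. A $U$-column has at most $w$ rows.

\item[R5.] A core row with $j$-digit $u$ is equal to $u$. No $X_j$-column
separates two rows that have a common $j$-digit.

\item[R6.] No two bulk rows have a common $j$-digit for every $j$. The top
row is not a cell. If a bulk row $x$ and the top row have a common $i$-digit
for every $i<j$, then no $X_j$-column contains the top row but not $x$.

\item[R7.] All $P$-columns agree on the core rows, and each has at most $w$
other rows. A $P$-column contains every first row and no last row. If it
contains $u$ and $(u,v)$ is a link, then it contains $v$.

\item[R8.] All $Q$-columns agree on the bulk rows, and each has at most $w$
other rows. A $Q$-column contains every origin and no top row. If it
contains $x$ and $y$ follows $x$, then it contains $y$.

\item[R9.] The cells record the run of $\U$, in the following sense.
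\begin{enumerate}
\item A cell of smallest time standing at $u$ has the input letter that
records whether $u$ is an input row and which digits of the top row equal
$u$. It has the head, in the initial state, exactly when $u$ is first. Cells
of smallest time beyond the input are blank and have no head.
\item The symbols of a cell and of the cells at the same and neighbouring
positions one step earlier obey the transition function. At the two extreme
positions the missing neighbour is read as the end of the tape or as a
blank, respectively.
\item A cell of largest time standing at $u$ has its $l$th output bit set if
and only if $u$ is $l$-output.
\item If there is a spare row, then no cell of largest time has the head in
a non-accepting state.
\end{enumerate}
\end{enumerate}
Each item is a finite list of rules in the sense of \S\ref{s:marked}. For
instance, R9(a) forbids every choice of a cell of smallest time, a row at
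which it stands, a top row and digits of that top row for which the symbol
of the cell is wrong.

For $t\ge2$, let $\Sigma_t$ be obtained by adding two more rules.
\begin{enumerate}
\item[R10.] There are no $t+1$ columns of type $T$.
\item[R11.] There are no $t$ columns of type $T$ together with a column of
type $U$.
\end{enumerate}

By R2--R4, R7 and R8, the columns of each type in a $\Sigma_0$-admissible
matrix are $K_{w+1}$-free. So Lemma~\ref{lm:frame} applies with
$\Sigma=\Sigma_0$ and $d=w$.

\subsection{The Saturated Matrices}

Let $m,N,I$ be as above, with $|I|\in\{t-1,t\}$. Let $s\ge0$, where $s=0$
unless $\U$ accepts $W(m,N,I)$ within $m^b-1$ steps. A \emph{standard
matrix} with these parameters is defined as follows.

It has core rows $u_0,\dots,u_{m-1}$, bulk rows numbered $0,\dots,N-1$, and
$s$ spare rows. The row $u_0$ is first, $u_{m-1}$ is last, $u_i$ is an input
row when $i\in I$, and bulk row $N-1$ is top. For $0\le\theta,\pi<m^b$, bulk
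row $\theta m^b+\pi$ carries the symbol in position $\pi$ after $\theta$
steps of $\U$ on $W(m,N,I)$. These rows exist because $N>m^{2b}$. The other
bulk rows carry arbitrary symbols. The row $u_i$ is $l$-output if the $l$th
output bit in position $i$ is set after $m^b-1$ steps.

Give each bulk row the digits of its number, and give $u_i$ all digits equal
to $i$. The columns are:
\begin{itemize}
\item for $j\in[a]$ and $0\le i\le m$, the $X_j$-column of the non-spare
rows whose $j$th digit is less than $i$;
\item the $S$-columns $\emptyset$, $\{u_i\}$ and $\{u_i,u_{i+1}\}$;
\item all $B$-columns and $G_l$-columns allowed by R4;
\item $t$ columns of type $T$, namely $\{u_i\}$ for $i\in I$, and also
$\emptyset$ if $|I|=t-1$.
\end{itemize}
If $o_l$ is the number of $l$-output rows, then the number of columns is
\begin{equation}\label{eq:size}
 t+h(m)+\sum_{l=1}^w\binom{o_l}{\le l},\qquad\text{where}\quad
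 h(m)=a(m+1)+2m+\binom m{\le c+1}.
\end{equation}

\begin{proposition}\label{pr:std}
Every standard matrix is $\Sigma_t$-saturated. There is $\gamma=\gamma(c)>0$
such that, for all large $n$, every $\Sigma_t$-saturated marked matrix with
$n$ rows and fewer than $\gamma n^{c+1}$ columns is standard.
\end{proposition}

\begin{proof}
In a standard matrix the links are exactly the pairs $(u_i,u_{i+1})$, and a
row has $j$-digit $u_i$ exactly when its $j$th digit is $i$. So all the
relations above have their intended meaning, and all the rules hold.

Let us see that no column can be added. By R2 and R5, an $X_j$-column must
be nested with the present ones and cannot separate rows with the same $j$th
digit, so it is already present. New columns of types $S,B,G_l,T,U$ are
excluded by R3, R4, R10 and R11. By R7, a $P$-column would contain
$u_0,u_1,\dots,u_{m-1}$ in turn, whereas it may not contain $u_{m-1}$. In the
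same way, R8 excludes $Q$-columns. This proves the first statement.

Now let $M$ be $\Sigma_t$-saturated, with $n$ rows and
$e(M)<\gamma n^{c+1}$, where $\gamma$ is small and $n$ is large.

\claim{1} There is a sequence $u_0,\dots,u_{m-1}$ of distinct core rows such
that $u_0$ is first, $u_{m-1}$ is last, and each $(u_i,u_{i+1})$ is a link.

\bcpf The type $B$ occurs only in R4, so $M$ contains every set of $c+1$
core rows as a $B$-column. Hence at most $n/2$ rows are core.

The type $P$ occurs only in R7. If $M$ has a $P$-column, then we may replace
its non-core part by any set of $w$ non-core rows, and the result must be
present by saturation. This gives at least $\binom{\lceil n/2\rceil}w$
columns, which is too many. So $M$ has no $P$-column.

Let $R$ be the set of rows that can be reached from a first row along links.
Since $R$ cannot be added as a $P$-column, it contains a last row.\ecpf

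\claim{2} The core consists of $u_0,\dots,u_{m-1}$, and the links are exactly
the pairs $(u_i,u_{i+1})$. Every non-spare row has a unique $j$-digit for
each $j$. Every $X_j$-column consists of the non-spare rows with $j$-digit in
$\{u_0,\dots,u_{i-1}\}$, for some $0\le i\le m$.

\bcpf Fix $j$. For $0\le i\le m-2$, choose an $X_j$-column $C_i$ that
contains $u_i$ but not $u_{i+1}$. Let $C_{-1}=\emptyset$, and let $C_{m-1}$
be the set of all non-spare rows. By R2,
$$C_{-1}\subset C_0\subset\dots\subset C_{m-1},$$
and $u_i\in C_i\setminus C_{i-1}$. By definition, every row of
$C_i\setminus C_{i-1}$ has $j$-digit $u_i$. So R5 shows that $u_i$ is the
only core row in this block, and that no $X_j$-column splits a block. By R2,
every $X_j$-column is then one of $C_{-1},\dots,C_{m-1}$.

By R3, an $S$-column with two rows has the form $\{u_i,u_{i+1}\}$. This
determines the links. The uniqueness of digits now follows from their
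definition and R1.\ecpf

From now on we identify the digit $u_i$ with $i$. By R6, the bulk rows
correspond to distinct numbers below $m^a$.

\claim{3} The bulk rows are exactly those numbered $0,\dots,N-1$, where
$m^{a-1}<N\le m^a$ and row $N-1$ is top. In particular, $m\ge2$.

\bcpf Let $n'\ge m$ be the number of non-bulk rows. Then
$n\le m^a+n'\le(n'+1)^a$, so $n'\ge n^{1/a}-1$. The type $Q$ occurs only in
R8. If $M$ had a $Q$-column then, as in Claim~1, it would have at least
$\binom{n'}w=\Omega(n^{c+1})$ of them. So it has none.

Consider the set of rows that can be reached from an origin by repeatedly
passing to a row that follows. It cannot be added as a $Q$-column, so it
contains a top row, numbered $N-1$ say. Thus all of the rows $0,\dots,N-1$
are present. By R6, no bulk row has a larger number, and the leading digit
of $N-1$ is not zero.\ecpf

If $M$ had fewer than $t$ columns of type $T$, then by saturation it would
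contain all $\binom nw$ sets of $w$ rows as $U$-columns. So it has exactly
$t$ columns of type $T$ and none of type $U$. Let $I$ be the set of those $i$
for which $u_i$ is an input row. Since $m\ge2$, every core row belongs to a
link, and hence every input row forms a $T$-column. The only other
$T$-column allowed is $\emptyset$. Thus $|I|\in\{t-1,t\}$.

By Claim~3, there is exactly one cell for each time and position below
$m^b$. By R9(a), R9(b) and induction on time, the cells carry the run of $\U$
on $W(m,N,I)$. By R9(c) the output flags are those of a standard matrix, and
by R9(d) there are no spare rows unless $\U$ accepts within $m^b-1$ steps.

So $M$ has the rows and labels of a standard matrix, and each of its columns
is a column of that matrix. The standard matrix is admissible and $M$ is
saturated, so the two are equal.
\end{proof}

\section{Prescribing the Saturation Function}\label{s:main}

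To obtain exact values from~\eqref{eq:size}, we need a version of the usual
binomial representation of an integer.

\begin{lemma}\label{lm:rep}
Let $w,m\ge1$. Every integer $g$ with $w\le g\le w-1+\binom m{\le w}$ can be
written as $\sum_{l=1}^w\binom{o_l}{\le l}$ with integers $0\le o_l\le m$.
For fixed $w$, these can be found in time polynomial in $\log m$.
\end{lemma}

\begin{proof}
For $w=1$ take $o_1=g-1$. For $w>1$, use binary search to find the largest
$o_w\le m$ with $\binom{o_w}{\le w}\le g-w+1$. Then
$g'=g-\binom{o_w}{\le w}$ is at least $w-1$, with equality if $o_w=m$. If
$o_w<m$, then the identity
$\binom{o+1}{\le w}-\binom o{\le w}=\binom o{\le w-1}$ gives
$g'\le w-2+\binom m{\le w-1}$. In either case induction applies to $g'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose $q>2c+2$ large enough for Lemma~\ref{lm:frame} with
$\Sigma=\Sigma_0$ and $d=w$, and let $\Phi$ be as in \S\ref{s:marked}. Let
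$\F_0=\F(\Sigma_0)$, and let $\alpha$ and $\beta$ be the singleton traces
that represent the types $T$ and $U$. All these objects depend only on $c$.

A matrix contains $[\Phi,(t+1)\alpha]$ exactly when it has a frame with $t+1$
columns of trace $\alpha$. Likewise, it contains $[\Phi,t\alpha,\beta]$
exactly when it has a frame with $t$ columns of trace $\alpha$ and one of
trace $\beta$. Hence $\F_t$ and $\F(\Sigma_t)$ have the same admissible
matrices. By Lemma~\ref{lm:frame} and Proposition~\ref{pr:std}, the following
two statements hold.
\begin{itemize}
\item Every standard matrix $L$ with $n-q$ rows gives an $\F_t$-saturated
matrix with $n$ rows and $e(\Phi)+e(L)$ columns.
\item Every other $\F_t$-saturated matrix with $n$ rows has
$\Omega(n^{c+1})$ columns.
\end{itemize}
We shall take $t=2\nu$. Then $\lceil|I|/2\rceil=\nu$ in every standard
matrix, so $\U$ runs program number $\nu$.

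\medskip
(a) Consider the following program. On input $(x,m,N)$ it computes
$$
 g=f(q+m+N)-e(\Phi)-2x-h(m).
$$
If $w\le g\le\binom m{\le w}$, it returns the numbers $o_1,\dots,o_w$ given
by Lemma~\ref{lm:rep}, and otherwise it returns zeros. Let $\nu$ be the
number of this program, and put $t=2\nu$.

The program never accepts, so standard matrices have no spare rows. Take a
standard matrix with $n-q$ rows, where $n$ is large. Then $n=q+m+N$ and
$m^{2b}<N\le m^a$, so
$$
 \tfrac12 n^{1/a}\le m\le n^{1/(2b)}.
$$
Since $2b>c(c+1)$, we have $h(m)=O(m^{c+1})=o(n^{1/c})$. Since $w=a(c+1)$,
we have $\binom m{\le w}=\Omega(n^{c+1})$. The bounds on $f$ now give
$w\le g\le\binom m{\le w}$ for $x=\nu$.

As $f$ is efficient, the program stops in time $m^{o(1)}$.
By~\eqref{eq:time}, the output flags represent $g$. So, by~\eqref{eq:size},
the corresponding $\F_t$-saturated matrix has exactly
$$
 e(\Phi)+t+h(m)+g=f(n)
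$$
columns. All other $\F_t$-saturated matrices are larger, because
$f(n)\le n^c$.

It remains to check that a standard matrix with $n-q$ rows exists. Let $m$ be
least with $m^a+m\ge n-q$, and put $N=n-q-m$. Then $N\le m^a$, and for large
$n$ we have $N>(m-1)^a-1\ge m^{a-1}$ and $m\ge t$. Any $I$ of size $t$
completes the choice of parameters.

\medskip
(b) Given a Turing machine, compute the number $\nu$ of a program that
ignores its input, simulates the machine on the empty input, and accepts if
the machine halts. Put $t=2\nu$.

Suppose that the machine halts. By~\eqref{eq:time} we can fix $m\ge t$,
$N=m^a$ and a set $I$ of size $t$ such that $\U$ accepts $W(m,N,I)$ within
$m^b-1$ steps. Then there are standard matrices with these parameters and any
number of spare rows. Their size~\eqref{eq:size} does not depend on that
number, so $\sat(n,\F_t)$ is bounded.

Suppose that the machine does not halt. Then no standard matrix has a spare
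row. One with $n-q$ rows therefore has more than $m\ge\frac12n^{1/a}$
columns when $n$ is large. Thus $\sat(n,\F_t)\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:char} and~\ref{cor:und}]
The condition in Corollary~\ref{cor:char} is necessary by
Theorem~\ref{th:gap}. The constant value $v$ is obtained by forbidding all
$1\times(v+1)$-matrices, and all the other functions are supplied by
Theorem~\ref{th:main}(a). Corollary~\ref{cor:und} follows from
Theorem~\ref{th:main}(b) with $c=1$, since the number of matrices in $\F_t$
and their numbers of rows do not depend on $t$.
\end{proof}

\begin{remark}
By the proof of Theorem~\ref{th:gap}, $\sat(n,\F)$ is bounded if and only if
some $\F$-saturated matrix has $k$ equal rows, where $k\ge2$ bounds the number
of rows of the members of $\F$. For finite $\F$ one can search for such a
matrix. So the boundedness problem is recursively enumerable, and by
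Theorem~\ref{th:main}(b) it is equivalent to the halting problem. Applying
that theorem to a machine that searches for a contradiction in ZFC gives a
specific finite family whose saturation function is unbounded if and only if
ZFC is consistent.
\end{remark}

The family $\F_0$ is very large, and it would be interesting to know how few
matrices suffice.

\begin{problem}
What is the least $l$ such that the boundedness of $\sat(n,\F)$ is
undecidable for families of $l$ matrices?
\end{problem}

\end{document}
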